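\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\gen}{gen}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
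\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The tropical formula for the motivic nearby fiber]{A Short Proof of the
Tropical Formula for the Motivic Nearby Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical geometry, motivic nearby fiber, Euler characteristic}

\begin{abstract}
We give a short proof of the theorem of Katz and Stapledon which expresses the
motivic nearby fiber of a compactified sch\"on subvariety of a torus as a sum over
the faces of its tropicalization. We also reprove, without the sch\"on hypothesis,
that this sum depends on the polyhedral structure only through its recession fan.
The tools are resolution of toric singularities and additivity of the Euler
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\O$ be a discrete valuation ring containing its residue field $\C$, with
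uniformizer $t$ and fraction field $\K$. A closed subvariety $X^\circ$ of $(\K^*)^n$
has an initial degeneration $\init_w X^\circ \subseteq (\C^*)^n$ for each
$w \in \Q^n$, and the tropical variety $\Trop(X^\circ) \subseteq \R^n$ records which
of these are non-empty.

Fix a polyhedral structure $\Sigma$ on $\Trop(X^\circ)$ such that $(X^\circ,\Sigma)$
is a \emph{tropical pair} (see Definition~\ref{d:tropical}). Along the relative
interior of a face $F$, the initial degeneration is constant and splits as
$X_F^\circ \times (\C^*)^{\dim F}$. Katz and Stapledon \cite{KS} assembled these
pieces into the \define{tropical motivic nearby fiber}
\begin{equation}\label{e:tropical}
\psi_{(X^\circ,\Sigma)} = \sum_{F \in \Sigma} \, [X_F^\circ] \,
(1-\L)^{\dim F - \dim \tau_F}.
\end{equation}
Here the sum is taken in the Grothendieck ring $K_0(\Var_\C)$ of complex varieties,
$\L = [\A^1]$, and $\tau_F$ is the recession cone of $F$. The cones $\tau_F$ form the
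recession fan $\Delta$. The first statement that we reprove is
\cite[Theorem~3.6]{KS}.

\begin{ntheorem}[Theorem~\ref{t:independence}]
If $(X^\circ,\Sigma)$ and $(X^\circ,\Sigma')$ are tropical pairs with the same
recession fan, then $\psi_{(X^\circ,\Sigma)} = \psi_{(X^\circ,\Sigma')}$.
\end{ntheorem}

We may therefore write $\psi_{(X^\circ,\Delta)}$ for this class. Now take $\O$ to be
the ring of convergent power series in $t$, and suppose that $X^\circ$ is
\emph{sch\"on} and that $\Delta$ is unimodular. The closure $X$ of $X^\circ$ in the
toric variety of $\Delta$ is then a smooth, proper family $f: X \rightarrow \D^*$
over a punctured disk, and has a \define{motivic nearby fiber} $\psi_f$ in the sense
of Denef and Loeser \cite{DL}. The second statement is \cite[Theorem~5.1]{KS}.

\begin{ntheorem}[Theorem~\ref{t:schon}]
Under these hypotheses, $\psi_{(X^\circ,\Delta)} = \psi_f$ in $K_0(\Var_\C)$.
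\end{ntheorem}

Each proof rests on one observation. For the first, push a large open cube far out in
the direction of a cone $\tau \in \Delta$. It then meets exactly the faces with
$\tau_F \supseteq \tau$, and cuts an open cell out of each. A signed sum over these
faces is thus an Euler integral over the cube, in which $\Sigma$ no longer appears.
For the second, take an ordinary toric resolution of the ambient space and allow its
central fiber to be non-reduced. The class $\psi_f$ is then a sum over cyclic covers
of the strata. In toric coordinates, the equation of such a cover is the equation of
the torus $(\C^*)^n$ inside $(\C^*)^{n+1}$, and this identifies the cover with
$X_F^\circ$.

Several other proofs are known. The original one \cite{KS} combines semistable
reduction for toric schemes \cite{KKMS}, \cite[Proposition~2.3]{HelmKatz} with a
lemma on subdivisions of polytopes, proved by two M\"obius inversions. In
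\cite[Section~2]{KS2}, the case of that lemma needed for bounded faces is proved by a
sequence of retractions, and the formula is extended to $X^\circ$ itself.
Stapledon's equivariant refinement \cite[Section~3]{Sta} is the nearest precedent for
our geometric step. It too starts from the cyclic covers, obtained there by
normalizing a base change, so the link between these covers and initial degenerations
is not new. Our identification of the two adapts the description of the covers by
monomial level sets in \cite[Section~2]{Bit}. Nicaise, Payne and Schroeter
\cite[Section~3]{NPS} derive the formula from the integration theory of Hrushovski
and Kazhdan, and it can also be approached through general formulas for log smooth or
toroidal models \cite{BN,NS,NO}. The idea of cutting polyhedra with a large cube comes
from the bounded Euler characteristic used in \cite{NPS}, where the cube is closed
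and centered at the origin. Our double count is the usual one in Euler integration
\cite{Viro}.

The gain lies in what can be left out. Because the cube is open and is allowed to
move, unbounded faces require no cancellation argument, and the subdivision lemma
disappears. Because the covers are read off from their equations, we need no
semistable reduction, normalization, logarithmic geometry or model theory. Nor do we
need the motivic nearby fiber of any variety other than $X$.

\medskip
\noindent
{\it Notation and conventions.}
Varieties may be reducible, and the class of a scheme in $K_0(\Var_\C)$ is that of
its reduction. Fibers, closures and inverse images are scheme-theoretic. We write
$\Int(F)$ for the relative interior of a polyhedron $F$. Our reference for toric
geometry is \cite{CLS}.

\section{Tropical pairs}\label{s:tropical}

This section fixes notation and establishes the two facts about tropical pairs that
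we will use. Both are standard \cite{Tev,LQ,HelmKatz}, and we include their short
proofs.

Let $T = (\C^*)^n$, and let $X^\circ \subseteq T_\K$ be a closed subvariety. Given
$w \in \Q^n$, choose $k \ge 1$ with $kw \in \Z^n$, and let $\O' = \O[t^{1/k}]$, with
fraction field $\K'$. The \define{initial degeneration}
$\init_w X^\circ \subseteq T$ is the central fiber of the closure of
$t^{-w} X^\circ_{\K'}$ in $T_{\O'}$. The \define{tropical variety} $\Trop(X^\circ)$
is the closure in $\R^n$ of $\{ w \mid \init_w X^\circ \ne \emptyset \}$.

For a polyhedron $F \subseteq \R^n$, let $\sigma_F \subseteq \R^{n+1}$ be the closure
of the cone over $F \times \{1\}$. Its face at height zero is $\tau_F \times \{0\}$.
A \define{polyhedral structure} on $\Trop(X^\circ)$ is a finite, rational polyhedral
complex $\Sigma$ with support $\Trop(X^\circ)$, such that the cones $\sigma_F$ and
their faces form a fan $\tilde\Sigma$. This includes the structures considered in
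\cite{KS}. The \define{recession fan} is $\Delta = \{ \tau_F \mid F \in \Sigma \}$.

Let $Y$ be the toric variety of $\tilde\Sigma$, with torus
$\tilde T = T \times \C^*$. The last coordinate extends to a map
$t: Y \rightarrow \A^1$, and we regard $T$ as the subgroup $\{ t = 1 \}$ of
$\tilde T$. Then $T$ acts on the flat $\O$-scheme
\[
\P = \P(\Sigma) = Y \times_{\A^1} \Spec \O .
\]
The generic fiber of $\P$ is the toric variety of $\Delta$ over $\K$. The central
fiber is the union of the orbits $U_F = \tilde T/\tilde T_F$ for $F \in \Sigma$, where
$\tilde T_F$ is the subtorus whose cocharacters are the lattice points in the span of
$\sigma_F$. Let $p_F \in U_F$ be the identity coset, and let $T_F$ be the identity
component of $T \cap \tilde T_F$. The cocharacters of $T_F$ are the lattice vectors
parallel to $F$. Since $t$ is non-constant on $\tilde T_F$, the action of $T$ on
$U_F$ is transitive.

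Let $\X$ be the closure of $X^\circ$ in $\P$, with generic fiber $X$.

\begin{definition}\label{d:tropical}
The pair $(X^\circ,\Sigma)$ is \define{tropical} if $\X$ is proper over $\O$ and the
multiplication map $m: T \times \X \rightarrow \P$ is faithfully flat. The variety
$X^\circ$ is \define{sch\"on} if it belongs to some tropical pair for which $m$ is
smooth.
\end{definition}

It is convenient to view $m$ as a family of subschemes of $T$. The isomorphism
$(g,x) \mapsto (g^{-1},gx)$ identifies $m$ with the projection
\[
\cZ = \{ (g,p) \in T \times \P \mid gp \in \X \} \longrightarrow \P .
\]

\begin{lemma}\label{l:fiber}
Let $(X^\circ,\Sigma)$ be a tropical pair, and let $F \in \Sigma$. For every rational
$w \in \Int(F)$,
\[
\init_w X^\circ = \{ g \in T \mid g p_F \in \X \},
\]
the fiber of $\cZ$ over $p_F$.
\end{lemma}

\begin{proof}
Since $(kw,k) \in \Int(\sigma_F)$, the point $t^w \in T(\K')$ extends to a map
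$\Spec \O' \rightarrow \P$ sending the closed point to $p_F$. The pullback of $\cZ$
along this map is closed in $T_{\O'}$ and flat over $\O'$. It is therefore the
closure of its generic fiber, which is $t^{-w}X^\circ_{\K'}$. Now take central fibers.
\end{proof}

We denote this common initial degeneration by $\init_F X^\circ$. It is invariant
under $T_F$, which fixes $p_F$, and we set
\[
X_F^\circ = \init_F X^\circ / T_F .
\]
A subtorus is a direct factor, so $\init_F X^\circ \cong X_F^\circ \times T_F$. The
lemma also shows that all initial degenerations of a sch\"on variety are smooth. This
is the only way in which the sch\"on hypothesis will be used.

\begin{lemma}\label{l:refine}
If $(X^\circ,\Sigma)$ is tropical, and $\Sigma'$ is a polyhedral structure which
refines $\Sigma$ and has the same recession fan, then $(X^\circ,\Sigma')$ is tropical.
\end{lemma}

\begin{proof}
The toric map $\P' = \P(\Sigma') \rightarrow \P$ is proper, $T$-equivariant, and an
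isomorphism on generic fibers. The inverse image $\X'$ of $\X$ is proper over $\O$.
By equivariance, $T \times \X' \rightarrow \P'$ is identified with
$\cZ \times_\P \P' \rightarrow \P'$, and so is faithfully flat. In particular, $\X'$
is flat over $\O$. Hence it is the closure of its generic fiber $X$, and therefore of
$X^\circ$.
\end{proof}

\begin{remark}\label{r:convention}
Our $X_F^\circ$ is the factor of the initial degeneration appearing in the
introduction of \cite{KS}. In \cite[Section~2]{KS}, it is identified with
$\X \cap U_F$, which by Lemma~\ref{l:fiber} is
$\init_F X^\circ/(T \cap \tilde T_F)$. The two agree when $T \cap \tilde T_F$ is
connected, that is, when the affine span of $F$ contains a lattice point. In general,
Theorem~\ref{t:schon} requires the first reading. For example, if
$X^\circ = \{ x^2 = t \}$ and $F = \{1/2\}$, then $\psi_f = [X_F^\circ] = 2$, while
$\X \cap U_F$ is a single point.
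\end{remark}

\section{Invariance of the Tropical Motivic Nearby Fiber}\label{s:independence}

Our aim here is to show that the sum \eqref{e:tropical} is determined by $X^\circ$ and
$\Delta$. We keep the notation of Section~\ref{s:tropical}, and do not assume that
$X^\circ$ is sch\"on.

Let $\chi_c$ be the Euler characteristic with compact supports. It takes the value
$(-1)^d$ on the relative interior of a $d$-dimensional polytope, and it is additive
when such a set is partitioned into finitely many sets of the same kind.

\begin{theorem}\label{t:independence}
If $(X^\circ,\Sigma)$ and $(X^\circ,\Sigma')$ are tropical pairs with the same
recession fan $\Delta$, then $\psi_{(X^\circ,\Sigma)} = \psi_{(X^\circ,\Sigma')}$.
\end{theorem}

\begin{proof}
For $\tau \in \Delta$, consider the following sums over faces of $\Sigma$:
\[
a_\tau = \sum_{\tau_F = \tau} [X_F^\circ](1-\L)^{\dim F - \dim \tau}, \qquad
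b_\tau = \sum_{\tau_F \supseteq \tau} [X_F^\circ](1-\L)^{\dim F - \dim \tau}.
\]
Then $\psi_{(X^\circ,\Sigma)} = \sum_\tau a_\tau$, and
$b_\tau = a_\tau + \sum_{\rho \supsetneq \tau} (1-\L)^{\dim \rho - \dim \tau} a_\rho$.
By descending induction on $\tau$, the $b_\tau$ determine the $a_\tau$. It therefore
suffices to show that $b_\tau$ is the same for $\Sigma$ and $\Sigma'$.

Let $T_\tau \subseteq T$ be the subtorus whose cocharacters are the lattice points in
the span of $\tau$. If $\tau \subseteq \tau_F$, then $T_\tau \subseteq T_F$ and
$[\init_F X^\circ/T_\tau] = [X_F^\circ](\L-1)^{\dim F - \dim \tau}$. Hence
\begin{equation}\label{e:b}
(-1)^{\dim \tau} b_\tau =
\sum_{\tau_F \supseteq \tau} (-1)^{\dim F} \, [\init_F X^\circ/T_\tau].
\end{equation}

Choose $v \in \Int(\tau)$, and a bounded open cube $B \subseteq \R^n$ which meets the
relative interior of every face of $\Sigma$ and of $\Sigma'$. Let $W = B + sv$, with
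$s \gg 0$. For a face $F$ of either complex, we claim that
\begin{equation}\label{e:cube}
\Int(F) \cap W \ne \emptyset \quad \Longleftrightarrow \quad \tau \subseteq \tau_F .
\end{equation}
If $\tau \subseteq \tau_F$, then translation by $sv$ maps $\Int(F) \cap B$ into
$\Int(F) \cap W$. Otherwise $v \notin \tau_F$, because $\Delta$ is a fan. Then one of
the linear inequalities $\ell \le c$ defining $F$ has $\ell(v) > 0$, and it fails on
all of $W$ once $s$ is large. This proves the claim.

Thus the sum \eqref{e:b} runs over the faces whose relative interior meets $W$. Since
$W$ is an open cube, $(-1)^{\dim F} = \chi_c(\Int(F) \cap W)$ for each of them.
Partitioning by the faces of $\Sigma'$ gives
\[
(-1)^{\dim \tau} b_\tau = \sum_{(F,F')}
\chi_c\bigl(\Int(F) \cap \Int(F') \cap W\bigr) \, [\init_F X^\circ/T_\tau],
\]
summed over the pairs in $\Sigma \times \Sigma'$ for which the intersection is
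non-empty. For such a pair, $\Int(F) \cap \Int(F')$ contains a rational point, so
$\init_F X^\circ = \init_{F'} X^\circ$. The right hand side is therefore symmetric in
$\Sigma$ and $\Sigma'$.
\end{proof}

\begin{remark}
The theorem remains true with $\X \cap U_F$ in place of $X_F^\circ$
(cf.\ Remark~\ref{r:convention}). For rational $w \in \Int(F)$, let
$\mu_w \subseteq T$ be the finite group generated by $\exp(2\pi i w)$. Then
$T \cap \tilde T_F = T_F \mu_w$, so for $\tau \subseteq \tau_F$ we have
\[
[\X \cap U_F](\L-1)^{\dim F - \dim \tau} = [\init_w X^\circ / T_\tau \mu_w].
\]
This class depends only on $w$ and $\tau$, and can replace
$[\init_F X^\circ/T_\tau]$ throughout the proof.
\end{remark}

\section{Normal Crossings Models and the Motivic Nearby Fiber}\label{s:nearby}

This section recalls the definition of $\psi_f$, in the form given by Denef and
Loeser \cite[Sections~3.3 and~3.5]{DL}. From now on, $\O$ is the ring of convergent
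power series, so that a smooth, proper $\K$-variety $X$ defines a family
$f: X \rightarrow \D^*$ over a small punctured disk.

A \define{normal crossings model} of $X$ is a regular, flat, proper $\O$-scheme with
generic fiber $X$, whose central fiber $\sum_i N_i D_i$ is supported on a simple
normal crossings divisor with irreducible components $D_i$. The multiplicities $N_i$
are arbitrary. For a non-empty set $I$ of indices, let
$D_I^\circ = \bigcap_{i \in I} D_i \setminus \bigcup_{j \notin I} D_j$, and let
$h = \gcd(N_i \mid i \in I)$. Zariski locally along $D_I^\circ$, we can write
$t = u y^h$ with $u$ a unit, and form the cyclic cover
\begin{equation}\label{e:cover}
\{ (z,p) \in \C^* \times D_I^\circ \mid u(p) \, z^h = 1 \}.
\end{equation}
The function $y$ is unique up to a unit. Rescaling $z$ by the same unit glues these
local covers to a cover $\tilde D_I^\circ \rightarrow D_I^\circ$.

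\begin{definition}
The \define{motivic nearby fiber} of $f$ is
\begin{equation}\label{e:nearby}
\psi_f = \sum_{I \ne \emptyset} \, [\tilde D_I^\circ] \, (1-\L)^{|I|-1}
\in K_0(\Var_\C).
\end{equation}
\end{definition}

The notation is justified by the fact that this class does not depend on the model.
This is proved in \cite{DL} after inverting $\L$. For the statement in
$K_0(\Var_\C)$, and for invariance under ramified base change, see
\cite[Theorem~3.1.1]{NS}. When all $N_i = 1$, the covers are trivial and
\eqref{e:nearby} is the semistable formula used in \cite{KS}. These facts serve only
to give $\psi_f$ its meaning: we will exhibit one model and evaluate \eqref{e:nearby}
on it directly.

\section{The formula for sch\"on subvarieties of tori}\label{s:schon}

We now match the sums \eqref{e:tropical} and \eqref{e:nearby}, one torus orbit at a
time. We use resolution of toric singularities in the following form: every rational
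fan has a unimodular refinement which contains all of its unimodular cones
\cite[Theorem~11.1.9]{CLS}.

\begin{theorem}\label{t:schon}
Let $X^\circ$ be sch\"on, and let $(X^\circ,\Sigma)$ be a tropical pair whose
recession fan $\Delta$ is unimodular. Then $X$ is smooth and proper, and
$\psi_{(X^\circ,\Delta)} = \psi_f$ in $K_0(\Var_\C)$.
\end{theorem}

\begin{proof}
Choose a unimodular refinement of $\tilde\Sigma$ which leaves the cones of
$\Delta \times \{0\}$ intact. Its slice at height one is a refinement of $\Sigma$ with
recession fan $\Delta$. By Lemma~\ref{l:refine} and Theorem~\ref{t:independence}, we
may therefore assume that $\tilde\Sigma$ is unimodular.

Fix a face $F$ of dimension $d$. Extend the primitive generators $e_0,\dots,e_d$ of
$\sigma_F$ to a basis $e_0,\dots,e_n$ of $\Z^{n+1}$, and let $h_i$ be the last
coordinate of $e_i$. The dual characters $x_0,\dots,x_n$ identify the affine chart of
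$\sigma_F$ in $Y$ with $\C^{d+1} \times (\C^*)^{n-d}$. In this chart,
$U_F = \{ x_0 = \dots = x_d = 0 \}$ and $t = \prod_i x_i^{h_i}$. Setting
$h = \gcd(h_0,\dots,h_d)$, we have
\begin{equation}\label{e:monomial}
t = u y^h, \qquad \text{where} \quad y = \prod_{i \le d} x_i^{h_i/h}, \quad
u = \prod_{i > d} x_i^{h_i},
\end{equation}
and $u$ is a unit. Exactly $\dim \tau_F$ of the integers $h_0,\dots,h_d$ are zero, and
the others are positive.

We first check that $\X$ is a normal crossings model. Let $p \in \X \cap U_F$ be a
closed point. The schemes $\P$ and $Y$ have the same completed local ring at $p$, so
$\P$ is regular at $p$, with $x_0,\dots,x_d$ part of a regular system of parameters.
By Lemma~\ref{l:fiber} and the transitivity of $T$ on $U_F$, the fiber of $m$ over $p$
is isomorphic to $\init_F X^\circ$, which is smooth. As $m$ is flat, it is smooth at
$(1,p)$. Hence $T \times \X$ is regular at $(1,p)$, with $m^*x_0,\dots,m^*x_d$ part of
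a regular system of parameters. But $x_i(gq) = x_i(g)x_i(q)$, and $x_i(g)$ is a unit
on $T$. It follows that $\X$ is regular at $p$, and that the restrictions of
$x_0,\dots,x_d$ are part of a regular system of parameters there.

Since $\X$ is proper over $\O$, all of its closed points lie in the central fiber.
Thus $\X$ is regular, $X$ is smooth and proper, and by \eqref{e:monomial} $\X$ is a
normal crossings model of $X$. Moreover, if $p \in D_I^\circ \cap U_F$, then the
multiplicities of the components through $p$ are the positive numbers among
$h_0,\dots,h_d$. So their greatest common divisor is $h$, and
\begin{equation}\label{e:count}
|I| - 1 = \dim F - \dim \tau_F .
\end{equation}
By \eqref{e:cover} and \eqref{e:monomial}, the parts of the covers $\tilde D_I^\circ$
which lie over $U_F$ form a partition of
\[
C_F = \{ (z,p) \in \C^* \times (\X \cap U_F) \mid u(p) \, z^h = 1 \}.
\]
Grouping \eqref{e:nearby} by orbits and using \eqref{e:count}, we obtain
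\[
\psi_f = \sum_{F \in \Sigma} \, [C_F] \, (1-\L)^{\dim F - \dim \tau_F}.
\]

It remains to see that $C_F \cong X_F^\circ$. The coordinates $x_0,\dots,x_d$ and
$x_{d+1},\dots,x_n$ split $\tilde T$ as $\tilde T_F \times U_F$, with second
projection $g \mapsto g p_F$. The exponents of $y$ have no common factor, so
$y: \tilde T_F \rightarrow \C^*$ is surjective with connected kernel. Since $t = y^h$
on $\tilde T_F$, this kernel is the identity component $T_F$ of $T \cap \tilde T_F$.
We get an isomorphism
\[
\tilde T/T_F \longrightarrow \C^* \times U_F, \qquad g \longmapsto (y(g), \, g p_F).
\]
By \eqref{e:monomial}, it turns the equation $t = 1$ of $T/T_F$ into
$u(p) \, z^h = 1$. By Lemma~\ref{l:fiber}, $X_F^\circ$ is cut out of $T/T_F$ by the
condition $g p_F \in \X$. Its image is therefore $C_F$.
\end{proof}

\begin{remark}
The argument also applies if one prefers to define $\psi_f$ only by semistable models
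after base change. Passing to $\O' = \O[t^{1/k}]$ replaces $\Sigma$ by $k\Sigma$ and
changes no term of \eqref{e:tropical}. The pair stays tropical, by the proof of
Lemma~\ref{l:refine} applied to $\P(k\Sigma) \rightarrow \P(\Sigma) \times_\O \O'$.
The proof above evaluates \eqref{e:nearby} on \emph{every} unimodular refinement with
recession fan $\Delta$, and in particular on the semistable ones used in \cite{KS}.
So for these models the agreement of the two definitions is a consequence of the
proof.
\end{remark}

The Hodge-theoretic consequences follow as in \cite[Corollary~5.2]{KS}. Let $E(V)$ and
$e(V)$ denote the Hodge-Deligne polynomial and the Euler characteristic of a complex
variety $V$. Let $X_{\gen}$ be a fiber of $f$, and let $E(X_\infty)$ be the
Hodge-Deligne polynomial of the limit mixed Hodge structure on its cohomology.

\begin{corollary}
Under the hypotheses of Theorem~\ref{t:schon},
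\[
E(X_\infty) = \sum_{F \in \Sigma} E(X_F^\circ)(1-uv)^{\dim F - \dim \tau_F}
\in \Z[u,v],
\]
and $e(X_{\gen})$ is the sum of $e(X_F^\circ)$ over the faces with
$\dim F = \dim \tau_F$.
\end{corollary}

\begin{proof}
The ring homomorphism $E: K_0(\Var_\C) \rightarrow \Z[u,v]$ sends $\L$ to $uv$, and
sends $\psi_f$ to $E(X_\infty)$ \cite[Corollary~11.26]{PS}. Apply it to
Theorem~\ref{t:schon}, and then set $u = v = 1$.
\end{proof}

\end{document}
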